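\documentclass[notitlepage,leqno,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hc}{\mathring{h}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of quasi-local rigidity for the Hawking mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mondino and Templeton-Browne proved that a Riemannian $3$-manifold with non-negative scalar curvature is flat if the Hawking mass is non-positive on all surfaces in some neighbourhood of each point. They also proved the hyperbolic and spherical analogues. We give a short proof of these results. Instead of expanding the mass of small spheres, we differentiate it in the radius, as in Geroch's monotonicity formula. The only curvature term then needed is the first one in the Laplacian of the distance function. We also derive the global consequences, correcting one of them, and in an appendix we recover the sharp fifth-order expansion of the mass.
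\end{abstract}

\begin{center}
{\bf AMS subject classification:} 53C20, 53C21, 53C24, 83C99.
\end{center}

\section{Introduction}

The purpose of this note is to give an elementary proof of the main theorem of Mondino and Templeton-Browne \cite{MTB}. It says that, under a lower bound on the scalar curvature, the Hawking mass of small spheres detects every departure from constant curvature. We begin with the setting and the earlier work on which we build.

\subsection{Background and earlier work}

A time-symmetric slice $(M^3,g)$ of a space-time with cosmological constant $3K$, obeying the dominant energy condition, has scalar curvature $\Sc\geq 6K$. We fix $K\in\R$ throughout. The principal case, and that of Hawking's original definition \cite{Hawking}, is $K=0$.

\begin{definition}[Hawking mass]
Let $\Sigma\subset M$ be an immersed sphere with area $|\Sigma|$ and mean curvature $H$ (the sum of the principal curvatures). Its Hawking mass is
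\[
m_H(\Sigma):=\sqrt{\frac{|\Sigma|}{(16\pi)^3}}\left(16\pi-\int_\Sigma (H^2+4K)\,dA\right).
\]
\end{definition}

Take $K=0$ for the moment. In $\R^3$ one has $m_H\leq0$, by Willmore's inequality. Geroch \cite{Geroch} discovered that, when $\Sc\geq0$, the mass does not decrease along inverse mean curvature flow. Huisken and Ilmanen \cite{HI} developed a weak theory of this flow. In asymptotically flat manifolds they constructed weak flows issuing from a point, whose mass is positive if the point is not flat; see \cite[Lemma 8.1]{HI} and its use by Shi \cite{Shi}. Fogagnolo, Gatti and Pluda \cite{FGP} have recently used the monotonicity to characterise non-negative scalar curvature. Rigidity theorems that instead assume a single special surface of zero mass are proved in \cite{Sun,PD}.

The mass of small geodesic spheres was expanded by Fan, Shi and Tam \cite{FST}. It vanishes through fifth order when $\Sc\equiv0$, so this expansion does not give rigidity. The insight of \cite{MTB} is to use the \emph{perturbed geodesic spheres}
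\[
S_{p,\rho}(w):=\big\{\exp_p\big(\rho(1-w(\Theta))\Theta\big):\Theta\in\Sph\subset T_pM\big\},
\]
with $w=w_\rho$ satisfying
\begin{equation}\label{eq:w}
\Big\|w_\rho+\frac{\rho^2}{6}S_p(\Theta,\Theta)\Big\|_{C^4(\Sph)}=\cO(\rho^3)\quad\text{as }\rho\downarrow0,
\qquad S:=\Ric-\tfrac13\Sc\,g.
\end{equation}

\subsection{Statement of the results}

\begin{theorem}[Quasi-local rigidity, Mondino--Templeton-Browne]\label{thm:main}
Let $(M^3,g)$ be a smooth Riemannian manifold, possibly with boundary, and let $\Omega\subset M$ be an open set on which $\Sc\geq6K$. Suppose that at each $p\in\Omega\setminus\partial M$ one of the following holds:
\begin{itemize}
\item[\rm(a)] $m_H(\Sigma)\leq0$ for all embedded spheres $\Sigma$ in some neighbourhood of $p$;
\item[\rm(b)] $\liminf_{\rho\downarrow0}\rho^{-5}m_H(S_{p,\rho}(w_\rho))\leq0$ for some family $w_\rho$ satisfying \eqref{eq:w}.
\end{itemize}
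Then $\Omega\setminus\partial M$ has constant sectional curvature $K$. In particular, it is locally isometric to $\R^3$ if $K=0$, and to $\mathbb H^3$ if $K=-1$.
\end{theorem}

This contains Theorem 1.3 of \cite{MTB}, its infinitesimal form (Theorem 4.1 there), and the version with a cosmological constant (Theorem 6.2 there).

For the global statement we use a notion from \cite{MTB}. A complete non-compact manifold is \emph{asymptotically locally simply connected} (ALSC) if, for each $R>0$ and each diverging sequence $p_n$, the balls $B_R(p_n)$ are simply connected for large $n$. By an \emph{irrational screw motion} of $\R^3=\mathbb C\times\R$ we mean a map $(z,t)\mapsto(e^{i\theta}z,t+\ell)$ with $\ell>0$ and $\theta\notin2\pi\mathbb Q$.

\begin{cor}[Global rigidity]\label{cor:global}
In Theorem \ref{thm:main}, let $\Omega=M$ be connected, complete and without boundary. Then $M$ is a quotient of the simply connected space form $\mathbb M_K$ of curvature $K$. Moreover:
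\begin{itemize}
\item[\rm(i)] Let $K\leq0$, and let $V_K(r)$ be the volume of an $r$-ball in $\mathbb M_K$. If $\limsup_{r\to\infty}\mathrm{Vol}(B_r(p))/V_K(r)\geq1$ for some $p$, then $M$ is isometric to $\mathbb M_K$.
\item[\rm(ii)] Let $K=0$. Then $M$ is ALSC if and only if it is isometric to $\R^3$ or to the quotient of $\R^3$ by an irrational screw motion.
\end{itemize}
\end{cor}

Part (i) is \cite[Theorem 6.8]{MTB} and applies in particular to asymptotically flat manifolds. The second alternative in (ii) is missing from \cite[Theorem 1.6]{MTB}, and it does occur; see Remark \ref{rem:screw}.

\subsection{The idea of the proof}

When $K=0$ and $\Sc\equiv0$, the quantity $16\pi-\int H^2$ on the spheres above is of order $\rho^4$ and quadratic in the curvature. In \cite{MTB} it is found directly. The metric, the second fundamental form and the area element are expanded to relative order $\rho^4$, including the terms quadratic in $w$, and the resulting curvature expressions are integrated one by one.

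We use the same surfaces, but regard them as a flow in $\rho$ starting at $p$, and carry out Geroch's computation along it. This produces his non-negative terms and two further ones (Lemma \ref{lem:identity}). Each further term has a factor that vanishes on concentric Euclidean spheres, so leading-order information is enough to evaluate it. If $\Sc_p=6K$, the two terms add up to
\[
\Big(-1+\frac43\Big)\rho^4\int_{\Sph}S_p(\Theta,\Theta)^2+\cO(\rho^5),
\]
and the positive sign gives the theorem. No differential equation is solved, and the trace-free second fundamental form need not be computed.

The test surfaces are due to \cite{MTB}, the computation behind Lemma \ref{lem:identity} is Geroch's, and starting it from a point is an idea of \cite{HI}. The first variation of $\int H^2$ is also combined with the Gauss equation in the study of surfaces of Willmore type \cite{LMS,LM}. What we add is the observation that Geroch's argument keeps its sign along these explicit spheres, although they do not move by inverse mean curvature.

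The proof of Theorem \ref{thm:main} ends in Section \ref{ss:local} and uses no result of \cite{MTB}. The appendix is not needed for it.

\section{Preliminaries and notation}

We use the following standard facts.
\smallskip

1) Let $\Sigma$ be a surface with unit normal $\nu$, second fundamental form $h=g(\nabla_\cdot\nu,\cdot)$ and Gauss curvature $K_\Sigma$. Write $\hc$ for the trace-free part of $h$. The Gauss equation is
\begin{equation}\label{eq:gauss}
2K_\Sigma=\Sc-2\Ric(\nu,\nu)+\tfrac12H^2-|\hc|^2.
\end{equation}
If $\Sigma$ moves with velocity $f\nu$, then
\begin{equation}\label{eq:var}
(dA)'=fH\,dA,\qquad H'=-\Delta_\Sigma f-\big(\tfrac12H^2+|\hc|^2+\Ric(\nu,\nu)\big)f.
\end{equation}
A tangential component of the velocity does not affect integrals over a closed surface.
\smallskip

2) Fix $p\in M\setminus\partial M$. In polar coordinates $(r,\Theta)\mapsto\exp_p(r\Theta)$ we have $g=dr^2+r^2\gamma_r$, where the metrics $\gamma_r$ on $\Sph$ depend smoothly on $r\geq0$. The metric $\gamma_0$ is the round one, and the subscript $0$ will always refer to it. One has
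\begin{equation}\label{eq:polar}
\gamma_r=\gamma_0+\cO(r^2),\qquad \Delta_g r=\frac2r-\frac r3\Ric_p(\Theta,\Theta)+\cO(r^2).
\end{equation}

3) We set
\[
\sigma:=\Sc-6K,\qquad q(\Theta):=S_p(\Theta,\Theta)=\Ric_p(\Theta,\Theta)-\tfrac13\Sc_p.
\]
Since $S_p$ is trace-free, $q$ is the restriction of a harmonic quadratic form. Hence
\[
\Delta_0q=-6q,\qquad\int_{\Sph}q\,dA_0=0.
\]

\subsection{Perturbed geodesic spheres}

Fix $\Lambda\geq0$ and a function $v$ on $\Sph$, independent of $\rho$, with $\|v\|_{C^4}\leq\Lambda$. For small $\rho>0$ consider the embedded spheres
\begin{equation}\label{eq:family}
\Sigma_\rho=\Sigma^v_\rho:=\{r=u(\Theta)\},\qquad u:=\rho+\frac{\rho^3}{6}q+\rho^4v.
\end{equation}
The function $v$ only accounts for the remainder in \eqref{eq:w}; under hypothesis (a) one can take $v=0$. Let $\nu$ be the outward unit normal, and let $f:=(\partial_\rho u)\,g(\partial_r,\nu)$ be the normal speed of the family. From now on, all constants and smallness conditions on $\rho$ depend only on $(M,g)$, $p$, $K$ and $\Lambda$.

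\begin{lemma}\label{lem:first}
On $\Sigma_\rho$, parametrised by $\Theta$, we have $dA=\rho^2(1+\cO(\rho^2))\,dA_0$ and
\begin{align*}
\rho H-2&=\rho^2\big(\tfrac13q-\tfrac19\Sc_p\big)+\cO(\rho^3),&
\Delta_\Sigma f&=-3q+\cO(\rho),\\
\rho fH-2&=\rho^2\big(\tfrac43q-\tfrac19\Sc_p\big)+\cO(\rho^3),&
\Ric(\nu,\nu)-2K&=q+\tfrac13\sigma_p+\cO(\rho).
\end{align*}
\end{lemma}

\begin{proof}
Note that $du=\cO(\rho^3)$ in $C^3(\Sph)$. The induced metric is therefore
\begin{equation}\label{eq:induced}
g_\Sigma=u^2\gamma_u+du\otimes du=\rho^2\big(\gamma_0+\cO(\rho^2)\big)\quad\text{in }C^1(\Sph),
\end{equation}
which gives the formula for $dA$.

Put $\phi:=r-u(\Theta)$ and $N:=|\nabla\phi|=(1+r^{-2}|du|^2_{\gamma_r})^{1/2}$. For $\rho/2<r<2\rho$ we have $N=1+\cO(\rho^4)$ and $|\nabla N|=\cO(\rho^3)$. Also $\nu=\nabla\phi/N=\partial_r+\cO(\rho^2)$, which gives the formula for $\Ric(\nu,\nu)$. By \eqref{eq:polar},
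\begin{align*}
H=\operatorname{div}(\nabla\phi/N)&=\big(\Delta_gr-r^{-2}\Delta_{\gamma_r}u\big)\big|_{r=u}+\cO(\rho^3)\\
&=\Big(\frac2\rho-\frac\rho3q\Big)-\frac\rho3\Big(q+\frac13\Sc_p\Big)-\frac\rho6\Delta_0q+\cO(\rho^2).
\end{align*}
As $\Delta_0q=-6q$, this is the formula for $\rho H$.

Finally, $N|_{r=u}=1+\cO(\rho^4)$ in $C^2(\Sph)$, so
\[
f=\frac{\partial_\rho u}{N}=1+\frac{\rho^2}{2}q+\cO(\rho^3)\quad\text{in }C^2(\Sph).
\]
Multiplying by $\rho H$ gives the formula for $\rho fH$, and \eqref{eq:induced} gives $\Delta_\Sigma f=\frac12\Delta_0q+\cO(\rho)$.
\end{proof}

\section{Hawking mass of the perturbed spheres}

\subsection{A Geroch-type identity}

We work with
\[
E(\rho):=\frac\rho2\left(16\pi-\int_{\Sigma_\rho}(H^2+4K)\,dA\right),
\]
which is related to the mass by
\begin{equation}\label{eq:mE}
m_H(\Sigma_\rho)=\sqrt{\frac{|\Sigma_\rho|}{4\pi\rho^2}}\;\frac{E(\rho)}{16\pi}=\big(1+\cO(\rho^2)\big)\frac{E(\rho)}{16\pi}.
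\end{equation}

\begin{lemma}\label{lem:identity}
For any family of spheres $\Sigma_\rho$ with normal speed $f$,
\begin{equation}\label{eq:identity}
\begin{split}
E'(\rho)={}&\int_{\Sigma_\rho}\Big[\sigma+(\rho fH-1)|\hc|^2\Big]dA\\
&+\int_{\Sigma_\rho}\Big[(\rho H-2)\Delta_\Sigma f+(\rho fH-2)\big(\Ric(\nu,\nu)-2K\big)\Big]dA.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Write $E=\rho D$. The Gauss--Bonnet theorem and \eqref{eq:gauss} give
\[
D=\int_{\Sigma_\rho}\Big[\sigma-|\hc|^2-2\big(\Ric(\nu,\nu)-2K\big)\Big]dA.
\]
Differentiating the definition of $D$ with \eqref{eq:var} gives
\[
D'=\int_{\Sigma_\rho}\Big[H\Delta_\Sigma f+fH\big(|\hc|^2+\Ric(\nu,\nu)-2K\big)\Big]dA.
\]
Now form $E'=D+\rho D'$ and subtract $2\int_{\Sigma_\rho}\Delta_\Sigma f\,dA=0$.
\end{proof}

\subsection{A lower bound for the mass}

\begin{prop}\label{prop:lower}
Suppose that $\sigma\geq0$ near $p$. There are $C,\rho_0>0$ such that, for all $0<\rho<\rho_0$ and all $v$ with $\|v\|_{C^4}\leq\Lambda$,
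\[
m_H(\Sigma^v_\rho)\geq
\begin{cases}
\dfrac{\sigma_p}{12}\rho^3-C\rho^4&\text{if }\sigma_p>0,\\[3mm]
\dfrac{\rho^5}{240\pi}\displaystyle\int_{\Sph}q^2\,dA_0-C\rho^6&\text{if }\sigma_p=0.
\end{cases}
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:first} and $\int q\,dA_0=0$, the second integral in \eqref{eq:identity} equals
\begin{equation}\label{eq:second}
\begin{split}
&\rho^4\int_{\Sph}\Big[\big(\tfrac13q-\tfrac19\Sc_p\big)(-3q)+\big(\tfrac43q-\tfrac19\Sc_p\big)\big(q+\tfrac13\sigma_p\big)\Big]dA_0+\cO(\rho^5)\\
&\qquad=\rho^4\Big(\frac13\int_{\Sph}q^2\,dA_0-\frac{4\pi}{27}\sigma_p\Sc_p\Big)+\cO(\rho^5).
\end{split}
\end{equation}
For small $\rho$ we have $\rho fH-1>0$. The first integral is then at least $\int_{\Sigma_\rho}\sigma\,dA$, which is non-negative and equals $4\pi\sigma_p\rho^2+\cO(\rho^3)$. Hence
\[
E'\geq4\pi\sigma_p\rho^2-C\rho^3\quad\text{if }\sigma_p>0,
\qquad
E'\geq\frac{\rho^4}{3}\int_{\Sph}q^2\,dA_0-C\rho^5\quad\text{if }\sigma_p=0.
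\]
Lemma \ref{lem:first} also shows that $\int_{\Sigma_\rho}(H^2+4K)\,dA$ is bounded, so $E(\rho)\to0$ as $\rho\downarrow0$. Integrating from $0$ and using \eqref{eq:mE} finishes the proof.
\end{proof}

\section{Rigidity results}

\subsection{Quasi-local rigidity}\label{ss:local}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $p\in\Omega\setminus\partial M$. Condition (a) implies (b), with $w_\rho=-\rho^2q/6$, so we assume (b). By \eqref{eq:w}, the functions $v_\rho:=-\rho^{-3}(w_\rho+\rho^2q/6)$ are bounded in $C^4$ for small $\rho$, and $S_{p,\rho}(w_\rho)=\Sigma^{v_\rho}_\rho$.

Proposition \ref{prop:lower} is uniform in $v$, so it applies to each of these surfaces separately; no regularity of $w_\rho$ in $\rho$ is needed. If $\sigma_p>0$, it gives $\rho^{-5}m_H(S_{p,\rho}(w_\rho))\to+\infty$, contrary to (b). Thus $\sigma_p=0$, and
\[
\frac1{240\pi}\int_{\Sph}q^2\,dA_0\leq\liminf_{\rho\downarrow0}\rho^{-5}m_H(S_{p,\rho}(w_\rho))\leq0.
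\]
Therefore $S_p=0$ and $\Ric_p=2Kg$. In dimension three, the plane orthogonal to a unit vector $e$ has sectional curvature $\frac12\Sc-\Ric(e,e)$, which at $p$ equals $K$.
\end{proof}

\subsection{Global rigidity}

\begin{proof}[Proof of Corollary \ref{cor:global}]
By Theorem \ref{thm:main} and the Killing--Hopf theorem, $M=\mathbb M_K/\Gamma$ for a discrete group $\Gamma$ of isometries acting freely. As in \cite{MTB}, part (i) is the equality case of the Bishop--Gromov theorem. We prove (ii).
\smallskip

\textbf{Step 1}: necessity. Let $M=\R^3/\Gamma$ be ALSC. Then $\Gamma$ contains no non-trivial translation, since otherwise a non-contractible loop of fixed length would pass through every point of $M$.

By Bieberbach's structure theorem \cite[\S5.4]{Ratcliffe}, $\Gamma$ preserves an affine subspace $A$ on which a subgroup of finite index acts cocompactly by translations. If $\dim A\geq2$, the square of an element translating $A$ non-trivially is a non-trivial translation of $\R^3$, which is excluded. If $\dim A=0$, then $\Gamma$ is trivial, because it acts freely. If $\dim A=1$, then $\Gamma$ acts freely and discretely on a line. It is thus generated by a map $(z,t)\mapsto(Qz,t+\ell)$ with $Q\in\mathrm O(2)$ and $\ell>0$. As $\Gamma$ contains no non-trivial translation, $Q$ has infinite order, so the generator is an irrational screw motion.
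\smallskip

\textbf{Step 2}: sufficiency. Clearly $\R^3$ is ALSC. Let $\Gamma$ be generated by an irrational screw motion $\tau$. For $x=(z,t)$,
\[
|\tau^kx-x|^2=k^2\ell^2+|e^{ik\theta}-1|^2|z|^2.
\]
Given $R>0$, only finitely many $k\neq0$ have $|k|\ell\leq2R$, and $e^{ik\theta}\neq1$ for each of them. So for large $|z|$ we have $|\tau^kx-x|>2R$ for all $k\neq0$. The projection then maps the Euclidean ball $B_R(x)$ diffeomorphically onto the corresponding metric ball of $M$. Since the sets $\{|z|\leq c\}/\Gamma$ are compact, $|z|\to\infty$ along every diverging sequence. Hence $M$ is ALSC.
\end{proof}

\begin{remark}\label{rem:screw}
The quotients in Step 2 are classical examples of flat manifolds whose injectivity radius tends to infinity; see for instance \cite{Minerbe}. By Willmore's inequality, every closed immersed surface in a small ball of such a manifold has non-positive Hawking mass. They are therefore counterexamples to the assertion of \cite[Theorems 1.6 and 4.3]{MTB} that the ALSC condition singles out $\R^3$. The proof of \cite[Proposition 4.2]{MTB} treats the projection of the segment from $(z,t)$ to $(z,t+\ell)$ as a loop, which it is not when $e^{i\theta}z\neq z$. Neither the quasi-local theorem nor the asymptotically flat case is affected.
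\end{remark}

\section{Appendix: the sharp expansion}

Evaluating the first integral in \eqref{eq:identity}, instead of bounding it below, recovers the expansion of \cite[Proposition 3.2]{MTB}. In that paper it is combined with an outer-minimising property, which we do not revisit, to bound the Bartnik mass from below.

\begin{prop}
Let $w_\rho$ satisfy \eqref{eq:w}. With no assumption on the sign of $\sigma$,
\[
m_H(S_{p,\rho}(w_\rho))=\frac{\sigma_p}{12}\rho^3+\Big(\frac{\Delta\Sc(p)}{120}+\frac{|S_p|^2}{90}-\frac{\sigma_p\Sc_p}{144}\Big)\rho^5+\cO(\rho^6).
\]
\end{prop}

\begin{proof}
As before, it suffices to treat the family \eqref{eq:family}, uniformly in $v$. We use the standard expansion $\gamma_r=\gamma_0-\frac{r^2}{3}T+\cO(r^3)$. Here $T(X,X)$, for a unit vector $X\perp\Theta$, is the sectional curvature at $p$ of the plane spanned by $X$ and $\Theta$.
\smallskip

\textbf{Step 1}: the scalar curvature term. By \eqref{eq:induced},
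\[
dA=\rho^2\Big(1+\rho^2\big(\tfrac16q-\tfrac1{18}\Sc_p\big)+\cO(\rho^3)\Big)dA_0.
\]
Also $\sigma=\sigma_p+\rho\,d\sigma_p(\Theta)+\frac{\rho^2}{2}\Hess\,\sigma_p(\Theta,\Theta)+\cO(\rho^3)$ on $\Sigma_\rho$. Hence
\begin{align}
|\Sigma_\rho|&=4\pi\rho^2\big(1-\tfrac1{18}\Sc_p\rho^2+\cO(\rho^3)\big),\label{eq:area}\\
\int_{\Sigma_\rho}\sigma\,dA&=4\pi\sigma_p\rho^2+\Big(\frac{2\pi}{3}\Delta\Sc(p)-\frac{2\pi}{9}\sigma_p\Sc_p\Big)\rho^4+\cO(\rho^5).\label{eq:intsigma}
\end{align}

\textbf{Step 2}: the trace-free term. Let $k:=\frac12\partial_r(r^2\gamma_r)=r\gamma_r-\frac{r^3}{3}T+\cO(r^4)$. For $X\in T\Sph$, evaluating $\Hess_g\phi$ on the tangent vector $X+du(X)\partial_r$ gives, at $r=u$,
\[
N\,h(X,X)=k(X,X)-\Hess_{\gamma_r}u\,(X,X)+2\,du(X)\,k(X,\nabla^gu).
\]
Measured with $\gamma_0$, the last term is $\cO(\rho^5)$, and so
\[
h=u^{-1}g_\Sigma-\frac{\rho^3}{6}\big(2T+\Hess_0\,q\big)+\cO(\rho^4).
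\]
On the plane $\Theta^\perp$ we have $\Hess_0\,q=2S_p-2q\gamma_0$ and $T=\Ric_p-\kappa\gamma_0$, where $\kappa$ is the sectional curvature of that plane. Thus $2T$ and $\Hess_0\,q$ have the same trace-free part $B$, and $\hc=-\frac{\rho^3}{3}B+\cO(\rho^4)$. Bochner's formula on $\Sph$ gives
\[
\int_{\Sph}|B|^2dA_0=\int_{\Sph}\Big(\tfrac12(\Delta_0q)^2-|dq|^2\Big)dA_0=12\int_{\Sph}q^2dA_0.
\]
Consequently
\begin{equation}\label{eq:inth}
\int_{\Sigma_\rho}(\rho fH-1)|\hc|^2dA=\frac43\rho^4\int_{\Sph}q^2dA_0+\cO(\rho^5).
\end{equation}

\textbf{Step 3}: conclusion. Diagonalising $S_p$ and using $\int_{\Sph}x_1^4=\frac{4\pi}{5}$ and $\int_{\Sph}x_1^2x_2^2=\frac{4\pi}{15}$, we find $\int_{\Sph}q^2dA_0=\frac{8\pi}{15}|S_p|^2$. Adding \eqref{eq:second}, \eqref{eq:intsigma} and \eqref{eq:inth}, none of which uses the sign of $\sigma$, we obtain
\[
E'=4\pi\sigma_p\rho^2+\Big(\frac{2\pi}{3}\Delta\Sc(p)+\frac{8\pi}{9}|S_p|^2-\frac{10\pi}{27}\sigma_p\Sc_p\Big)\rho^4+\cO(\rho^5).
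\]
By \eqref{eq:mE} and \eqref{eq:area}, $m_H(\Sigma_\rho)=\frac1{16\pi}\big(1-\frac1{36}\Sc_p\rho^2+\cO(\rho^3)\big)E(\rho)$. Integrating $E'$ from $0$ gives the claim.
\end{proof}

\end{document}
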